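\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\go}{\mathsf{go}}

\begin{document}
\title{A short proof that the tile assembly model is intrinsically universal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doty, Lutz, Patitz, Schweller, Summers and Woods showed that the abstract Tile
Assembly Model is intrinsically universal: one tile set, suitably seeded,
reproduces at temperature~2 the growth of every tile assembly system.  We give
a short, self-contained proof of their theorem.

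The proof separates the decision made by a supertile from the machinery that
carries it out.  The decision is made by a planar network in which two wires
may cross, at the price that only one of their messages gets through.  The
machinery is a tile set that we write out as an eight-line table.  It uses no
counters and no Turing machine.  Its only computation is to shift a table.
\end{abstract}

\section{Introduction}

Since the work of Seeman~\cite{Seeman}, DNA has served as a material for
nanoscale structures that build themselves.  The standard mathematical account
of such growth is the \emph{abstract Tile Assembly Model} (aTAM) of
Winfree~\cite{Winfree} and Rothemund and Winfree~\cite{RW}.  Square tiles
attach to a seed one at a time, in no fixed order, wherever their matching
glues reach a threshold called the temperature.

Doty, Lutz, Patitz, Schweller, Summers and Woods~\cite{IU} proved that this
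model is \emph{intrinsically universal}.  A single tile set can imitate any
tile assembly system $\calT$, with an $m\times m$ ``supertile'' standing for
each tile of $\calT$.  The imitation covers the order of growth and the
nondeterministic choices as well as the final result.  Their construction is
intricate.  A supertile contains a four-layer frame that runs a
deadlock-avoidance protocol, crawlers that climb over one another, binary
counters, and a random number selector.  Correctness rests on a case analysis
of the competitions at the four corners.

This paper gives a short proof of the same theorem.

We separate two tasks that are interwoven in~\cite{IU}.  The first is to
decide which tile a supertile represents, without knowing which neighbors will
ever appear.  We do this with a fixed planar network, in which nothing has to
find its way around anything else.  The second is to run such a network with a
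fixed tile set.  Here every piece of wire is a square that grows in the same
way, and every node is a single cell.  Both parts are small enough to be
specified and verified completely.  What we give up is economy of scale.  The
theorem does not bound $m$, but the construction in~\cite{IU} achieves
$m=O(g^4\log g)$ for a system with $g$ glues, and our $m$ is much larger.

We end the introduction with related work and the ideas we owe to it.  To our
knowledge, \cite{IU} has remained the only proof for the full planar model.
From it and its precursor~\cite{LC} we take a ``genome'' that travels with the
growth, competition for a single cell, probes whose positions encode glues, and
the device of making nondeterministic choices before two probes meet.
Cooperation~\cite{Coop} and competition~\cite{BM} are both known to be
necessary.  Hader, Koch, Patitz and Sharp~\cite{3D} proved the
three-dimensional analog, where wires can pass each other freely.  Like them,
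we test sets of input sides in parallel and hold a tournament among the
successful tests.  Becker, Hader and Patitz~\cite{BHP} gave a universal tile
set for the restricted class of standard systems, and used circuits to reason
about tile assembly.  Becker et al.~\cite{Sync} recently proved intrinsic
universality for a synchronous model, also by passing through a simpler
intermediate class.  Glues marked as inputs and outputs are a common device
(see~\cite{BHP}), and growing a square along its diagonal goes back
to~\cite{RW}.  Our proof uses no theorem from these papers.

\section{Abstract Tile Assembly Model}

A \emph{glue} is a label with a nonnegative integer \emph{strength}, and a
\emph{tile type} is a unit square with a glue on each side.  The \emph{null}
glue has strength~$0$.  An \emph{assembly} over a finite set $T$ of tile types
is a partial function $\alpha:\Z^2\dashrightarrow T$ with nonempty connected
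domain.  We write $\alpha\sqsubseteq\beta$ if $\beta$ extends $\alpha$.
Adjacent tiles with equal facing glues form a \emph{bond} of that glue's
strength.  An assembly is \emph{$\tau$-stable} if every cut breaks bonds of
total strength at least $\tau$.

A \emph{tile assembly system} (TAS) $\calT=(T,\sigma,\tau)$ has a
\emph{temperature} $\tau\in\Z^+$ and a finite $\tau$-stable \emph{seed}
$\sigma$.  A tile may \emph{attach} at an empty position if the bonds it would
form have total strength at least $\tau$.  Its other sides may mismatch.  We
write $\alpha\to\beta$ if $\beta$ is the result of a finite or infinite
sequence of attachments starting from $\alpha$.  This relation is transitive,
since each attachment depends on finitely many earlier ones.  An assembly
$\alpha$ is \emph{producible} if $\sigma\to\alpha$, and \emph{terminal} if it
is producible and no tile can attach to it.  Every producible assembly grows
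into a terminal one, by a sequence that neglects no position forever.  A TAS is
\emph{directed} if it has only one terminal assembly.

\begin{observation}\label{obs:replay}
If $\alpha\sqsubseteq\beta$ are both producible, then $\alpha\to\beta$.
\end{observation}
\begin{proof}
Repeat a sequence that produces $\beta$, skipping the tiles already in
$\alpha$.
\end{proof}

\section{Main result}\label{sec:main}

We use the definition of simulation from~\cite{IU} in its standard corrected
form, due to Meunier, Patitz, Summers, Theyssier, Winslow and
Woods~\cite{Coop}.

Let $\calS$ and $\calT$ be TASs with tile sets $S$ and $T$.  An
\emph{$m$-block} is a partial function $\{0,\dots,m-1\}^2\dashrightarrow S$.  A
partial function $R$ from $m$-blocks to $T$ is a \emph{valid representation} if
every extension of a block in $\dom R$ has the same image as that block.
Cutting an assembly $\alpha'$ into $m$-blocks and applying $R$ to each gives
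its \emph{image} $R^*(\alpha')$.  We say that $\calS$ \emph{simulates} $\calT$
under $R$ if the following hold.
\begin{enumerate}
\item Equivalent production.
 \begin{enumerate}
 \item The images of the producible assemblies of $\calS$ are exactly the
 producible assemblies of $\calT$.
 \item The same is true of terminal assemblies.
 \item If $\alpha'$ is producible, the position of each of its nonempty blocks
 lies in $\dom R^*(\alpha')$ or shares a side with a position that does.
 \end{enumerate}
\item Equivalent dynamics.
 \begin{enumerate}
 \item For each producible $\alpha$ of $\calT$ there is a nonempty set
 $\Pi_\alpha$ of producible assemblies with image $\alpha$ such that
 (i)~if $\alpha\to\beta$ and $\alpha'\in\Pi_\alpha$, then $\alpha'\to\beta'$ for
 some $\beta'$ with image $\beta$, and
 (ii)~every producible $\alpha''$ with image $\alpha$ satisfies
 $\alpha'\to\alpha''$ for some $\alpha'\in\Pi_\alpha$.
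 \item If $\alpha'$ is producible and $\alpha'\to\beta'$, then
 $R^*(\alpha')\to R^*(\beta')$.
 \end{enumerate}
\end{enumerate}

\begin{theorem}[Doty et al.~\cite{IU}]\label{thm:main}
Some finite tile set $U$ is intrinsically universal for the class of all TASs.
That is, from any TAS $\calT$ one can compute a scale $m$, a valid
representation $R$ and a finite seed $\sigma_\calT$ such that
$(U,\sigma_\calT,2)$ simulates $\calT$ under $R$.
\end{theorem}

The wording in~\cite{IU} omits 1(b), allows diagonal neighbors in 1(c), and
demands 2(a)(i) of \emph{every} $\alpha'$ with image $\alpha$.  This last
quantifier is the error corrected in~\cite{Coop}.  Gomez et al.~\cite{TA} study
it under the name ``non-committal'' simulation.  Our construction meets the
uncorrected demand whenever $\calT$ is directed.  For completeness, and with no
claim of novelty, we recall why no construction can meet it in general.

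\begin{observation}
For every finite tile set $U$ there is a TAS that no system over $U$ simulates
with $\Pi_\sigma$ containing all producible assemblies of image $\sigma$.
\end{observation}
\begin{proof}
Let $\sigma$ be one tile, east of which any of $|U|+1$ types $t_i$ can attach.
By 1(c) there is a maximal producible $\alpha'$ with image $\sigma$.  For each
$i$, grow $\alpha'$ to represent $\sigma$ with $t_i$ attached.  By maximality
and validity, the first attachment already does so.  Two of these $|U|+1$
different attachments are at different cells.  Making both gives a block that
represents two tile types.
\end{proof}

From here on, $\calT=(T,\sigma,\tau)$ is an arbitrary TAS.

\section{High-level description of construction}

\subsection{The problem of walls}

A supertile must collect glues from whichever neighbors appear, choose a tile
type, and announce it on the remaining sides.  In the plane, every path of
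tiles that carries information is also a wall.  In particular, if north and
south touch in order to compare their glues, then a later input from the west
can never reach the east.

\subsection{Basic protocol}

We let paths block one another, and arrange that blocking is harmless.  The
path that carries the announcement to a side is crossed only by paths that stay
unused unless an input came from that side.  So if the announcement is blocked,
it was not needed.  Adjacent sides pool their glues, and any sufficient
collection races to the center, where the winner determines the tile type.
Opposite sides are compared by a \emph{comb}, which lets traffic pass between
them unless they suffice to place a tile.

Section~\ref{sec:layout} describes this protocol as a network and states three
lemmas.  Section~\ref{sec:correct} verifies the protocol and deduces the
theorem.  Section~\ref{sec:combs} builds the combs, and
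Sections~\ref{sec:tiles}--\ref{sec:junctions} turn the network into tiles.

\section{Supertile layout}\label{sec:layout}

\subsection{Networks}

A \emph{network} is a directed graph embedded in the plane, whose edges we call
\emph{wires}.  A node has at most two incoming and two outgoing wires.  If it
has all four, incoming and outgoing wires alternate around it.  A wire starts
empty and may receive one \emph{message} from a finite set, which it then
keeps.

Each node has a \emph{threshold} $\theta\in\{1,2\}$ and \emph{fires} at most
once.  It may fire at any time when at least $\theta$ of its incoming wires
hold messages.  It then \emph{selects} any one of these wires.  On each
outgoing wire it writes a message or nothing, as a function of the selected
wire and its message.  The only nodes of threshold~$2$ are \emph{joins}, which
have one outgoing wire and always write the same message.  A \emph{run} is a
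sequence of firings and of arrivals of messages from outside.  A state is
\emph{quiescent} if no node can fire.

Nodes of threshold~$1$ can \emph{fork} a wire, \emph{merge} two wires, and
\emph{filter} or relabel messages.  We may also draw a \emph{crossing} of two
wires.  This abbreviates a merge that tags the selected message with its
origin, followed by a node that removes the tag and sends the message along the
continuation of its own wire.  Thus at most one message passes a crossing.  In
a quiescent state, a message that has reached a crossing has passed it unless
the other one has.

Let $h$ be a partial function of two messages.  A \emph{comb for $h$} is a
network in a rectangle.  A \emph{forward lane} runs through it from left to
right, a \emph{back lane} runs from right to left, and two \emph{control wires}
enter from the top and the bottom.  The comb is \emph{armed} if its control
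wires hold messages $a,b$ with $h(a,b)$ defined.

\begin{lemma}\label{lem:comb}
For every $h$ one can construct a comb with these properties.
\begin{enumerate}
\item[(a)] A message leaving the back lane is the one that entered it.  A
message leaving the forward lane is the one that entered it or, if the comb is
armed, $h(a,b)$.
\item[(b)] Suppose the comb is quiescent and nothing has entered the back lane.
If it is armed, or a message has entered the forward lane, then a message has
left the forward lane.
\item[(c)] Suppose the comb is quiescent and unarmed, and nothing has entered
the forward lane.  Then any message that has entered the back lane has left it.
\end{enumerate}
\end{lemma}

\subsection{The circuit of a supertile}

A set of glues, presented on distinct sides of a position, \emph{admits}
$t\in T$ if those that match $t$ have total strength at least $\tau$.  Number
the sides cyclically by $d\in\Z_4$.  A \emph{vote} is a triple $(d,g,t)$ of a
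side, a glue of $T$ (possibly null) and a suggested tile type.  A \emph{ballot}
is a set of votes from distinct sides.  It is \emph{sufficient} if its glues
admit some type.  It is \emph{critical} if it is sufficient and consists of two
votes from opposite sides, neither sufficient alone.

Fix an order on $T$.  For a sufficient ballot $Z$, let $F(Z)=t$ if all its
votes suggest $t$ and its glues admit $t$.  Otherwise let $F(Z)$ be the first
type that its glues admit.

The \emph{circuit} is a network in a square.  Each side $d$ has a lane $I_d$
running toward the center, and beside it a lane $O_d$ running outward.  From
the boundary inward there are five layers (Figure~\ref{fig:circuit}).

\begin{enumerate}
\item \textbf{Votes.}  A glue $g$ arriving on $I_d$ becomes a ballot
$\{(d,g,t)\}$ with $t$ arbitrary.  To arrange this, fork the lane into $|T|$
branches, let each suggest a different type, and merge them again.  A type $t$
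leaving on $O_d$ is replaced by its glue on side $d$, which the circuit
\emph{sends}.

\item \textbf{Gates.}  The lanes $I_d$ and $O_d$ cross.  Side $d$ is \emph{in}
if this crossing selects $I_d$.  It is \emph{out with label $t$} if the
crossing selects $O_d$ holding $t$.  Inside the gates the lanes have the cyclic
order $O_0,I_0,O_1,I_1,O_2,I_2,O_3,I_3$.

\item \textbf{Opposite sides.}  Two \emph{probes} fork from $I_d$, one toward
each adjacent side.  After that, $O_d$ and $I_d$ pass through \emph{side comb
$d$} as its forward and back lanes.  Its control wires are the probes from
sides $d-1$ and $d+1$.  Its function is $h(a,b)=F(a\cup b)$, defined when
$a\cup b$ is critical.

\item \textbf{Adjacent sides.}  This layer consists of two identical rounds.
In a round, for each $d$, wires forked from $I_d$ and $I_{d+1}$ control a
\emph{pooling comb} between them.  Its function is $h(a,b)=a\cup b$, defined
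when this is a ballot.  Of its four lane ends only the forward exit is
connected.  After the forks, $I_d$ has a filter that passes only sufficient
ballots.  After the filter, the exit of the pooling comb merges into $I_d$.

\item \textbf{Center.}  Each $I_d$ has one more such filter.  Then $I_1$
crosses $O_1$ and $I_3$ crosses $O_3$, giving the order
$O_0,I_0,I_1,O_1,O_2,I_2,I_3,O_3$.  Merge $I_0$ with $I_1$, and $I_2$ with
$I_3$.  The two resulting wires enter the \emph{center}, a node of
threshold~$1$.  On selecting a ballot $Z$ it writes $F(Z)$ on both outgoing
wires.  One of them forks into $O_1,O_2$ and the other into $O_3,O_0$.
\end{enumerate}

\begin{figure}[ht]
\small
\begin{verbatim}
        I(d) O(d)                  I(d+1) O(d+1)
           \ /                          \ /
            X                            X             gates
           / \                          / \
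    ...<--X---o-------.   .------------X---o-->...     probes
          |   |        \ /             |   |
          |   |         X              |   |
          |   |        / \             |   |
    ...->[ comb]<-----'   '---------->[ comb]<-...     side combs
          |   |                        |   |
    ...<--X---o----->[ comb]<----------X---o-->...     pooling
          |   f         |              |   f           (two rounds)
          |   o<--------'              |   o<--...
          ^   v                        ^   v
        O(d) I(d)                  O(d+1) I(d+1)
\end{verbatim}
\caption{Layers 2--4, unrolled so that the center is below.  {\tt X} is a
crossing, {\tt o} a fork or merge, and {\tt f} a filter.}\label{fig:circuit}
\end{figure}

The circuit has \emph{value} $t$ if some side is out with label $t$.  It also
has value $t$ if all four sides are in and their votes form a sufficient ballot
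$Z$ with $F(Z)=t$.  (In the second case there is nobody to inform, so no node
needs to compute $t$.)

\begin{lemma}\label{lem:circuit}
In every run of the circuit, with glues arriving at arbitrary times, the
following hold.
\begin{enumerate}
\item[(a)] The circuit acquires at most one value, and keeps it.  This value is
$F(Z)$ for a sufficient ballot $Z$ of votes cast, so the glues received admit
it.  The circuit sends nothing until it has a value, and then sends only the
glues of that value.
\item[(b)] If the circuit is quiescent and the glues received admit some type,
then it has a value, and it has sent a glue on every side where it has received
none.
\item[(c)] If no node has fired and the glues received admit $t$, then some
sequence of firings gives the value $t$.
\end{enumerate}
\end{lemma}

\subsection{From circuits to tiles}

Place a copy of the circuit at each position outside $\dom\sigma$, and connect
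each outward lane to the inward lane facing it.  This needs no crossings,
because neighbors traverse their common side in opposite directions.  Wires
coming from seed positions hold the glues of $\sigma$ from the start.  Wires
going to seed positions are dead ends.  Call this network $\calN$.  The
\emph{picture} of a state of $\calN$ is $\sigma$ together with the values of
the circuits that have one.

\begin{lemma}\label{lem:tiles}
There is a finite tile set $U$ with the following property.  From $\calT$ one
can compute $m$, a valid $R$, and a seed $\sigma_\calT$, such that each
producible assembly $\alpha'$ of $(U,\sigma_\calT,2)$ records a set of firings,
and hence a state, of $\calN$.  Moreover:
\begin{enumerate}
\item[(a)] The seed records no firing.  Each attachment records either nothing
or one legal firing.
\item[(b)] Any firing that is legal in the state of $\alpha'$ can be recorded
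by finitely many attachments that record no other firing.
\item[(c)] $R^*(\alpha')$ is the picture of the state of $\alpha'$.  Every
nonempty block is at a seed position or at a position met by a wire that holds
a message.
\item[(d)] If the circuits in a set $P$ have sent nothing in the state of
$\alpha'$, then some producible subassembly of $\alpha'$ records exactly the
firings of $\alpha'$ outside $P$.
\end{enumerate}
\end{lemma}

\section{Correctness of construction}\label{sec:correct}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Inside its gate, $I_d$ stays empty unless side $d$ is in, because the only
wires that merge into it come from pooling combs that it controls.  Apart from
the gates and the interiors of combs, there are just two kinds of crossing:
\begin{quote}
$(*)$\quad $O_d$ crosses $I_d$ or a wire forked from $I_d$; or the probe from
side $d$ to side comb $d+1$ crosses the probe from side $d+1$ to side comb $d$.
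\end{quote}

(a) A side never changes once it is in or out.  By Lemma~\ref{lem:comb}(a), a
label on side $d$ comes from the center or from side comb $d$, so it has the
form $F(Z)$.  It remains to show that any two labels agree.  This is clear if
both come from the center.  Otherwise one comes from an armed side comb $d$.
Then sides $d\pm1$ are in, their votes form a critical ballot $Z$, and the
other label is on side $d+2$.  No two adjacent sides are in, so no pooling comb
is armed.  The filters stop both single votes, so the center has not fired.
Hence both labels come from side combs, and both equal $F(Z)$.

(b) If all four sides have received glues, then each is in or out, and the
circuit has a value by definition.  Otherwise let $d$ be any side that has
received nothing.  It suffices to show that $d$ is out.  Everything that
crosses $O_d$ is empty.  So, by Lemma~\ref{lem:comb}(b), $d$ is out if the
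center has fired or side comb $d$ is armed.  Suppose that neither is the case.

Side combs $d\pm1$ are unarmed, since they need probes from side $d$.  So the
lanes $O_{d\pm1}$ are empty.  By $(*)$, nothing obstructs the probes from sides
$d\pm1$ to side comb $d$.  As that comb is unarmed, sides $d\pm1$ are not both
in with a critical ballot.  Therefore side comb $d+2$ is unarmed too, and all
four outward lanes are empty.  It follows that every side that has received a
glue is in, that its vote passes its side comb (Lemma~\ref{lem:comb}(c)), and
that no crossing obstructs the ballots in layers 4 and~5.

Take a minimal sufficient ballot of the votes cast.  It omits side $d$ and is
not critical, so it comes from consecutive sides $e,\dots,e+j$ with $j\le2$.
Lemma~\ref{lem:comb}(b) and induction on $i$ give the following: if sides
$f,\dots,f+i$ are in, then after $i$ rounds $I_f$ holds either a sufficient
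ballot or the ballot of all these sides.  So $I_e$ holds a sufficient ballot
after $j$ rounds.  A later round passes on that ballot or a larger one.  Thus a
sufficient ballot reaches the center, a contradiction.

(c) Choose a minimal set $Y$ of received glues that admits $t$.  Run the
circuit to quiescence as if only these glues had arrived, with every vote
suggesting $t$.  By minimality, all glues of $Y$ match $t$, and each proper
subset of $Y$ has total strength less than $\tau$.  So the only sufficient
ballot $Z$ is the one containing all these votes, and $F(Z)=t$.  Now apply (b)
and~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $U$, $m$, $R$ and $\sigma_\calT$ from Lemma~\ref{lem:tiles}.

\medskip\noindent\textbf{The simulator makes only legal moves.}
By Lemmas~\ref{lem:tiles}(a,c) and~\ref{lem:circuit}(a), an attachment either
leaves the image unchanged or adds one tile that its neighbors' glues admit.
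So images of producible assemblies are producible.  Images only grow, so
Observation~\ref{obs:replay} gives 2(b).  A circuit contains no message until a
seed position or a neighbor with a value sends it one.  With
Lemma~\ref{lem:tiles}(c), this gives 1(c).

\medskip\noindent\textbf{Every move is available.}
Let $\alpha'$ be producible with image $\alpha$, and suppose $t$ can attach to
$\alpha$ at $p$.  Using Lemma~\ref{lem:tiles}(b), run to quiescence those
circuits next to $p$ that have values.  The image does not change.  The circuit
at $p$ has sent nothing, so by Lemma~\ref{lem:circuit}(b) it has now received
the glues of all neighbors of $p$ in $\alpha$.  These admit $t$.  By
Lemma~\ref{lem:circuit}(b,c),
\begin{quote}
$(**)$\quad finitely many further firings, all at $p$, give $p$ a value.  If no
node at $p$ had fired in $\alpha'$, this value can be made $t$.
\end{quote}

Let $\Pi_\alpha$ consist of the producible assemblies with image $\alpha$ that
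record no firing outside $\dom\alpha$.  If $\beta$ is obtained from $\alpha$ by
one attachment, $(**)$ leads from any member of $\Pi_\alpha$ to a member of
$\Pi_\beta$ in finitely many steps.  Concatenating these steps along a finite
or infinite sequence proves 2(a)(i), with $\beta'\in\Pi_\beta$.  Since
$\sigma_\calT\in\Pi_\sigma$, every $\Pi_\alpha$ is nonempty, which completes
1(a).

For 2(a)(ii), let $\alpha''$ be producible with image $\alpha$.  The circuits
outside $\dom\alpha$ have sent nothing.  So Lemma~\ref{lem:tiles}(d) gives
$\alpha'\in\Pi_\alpha$ with $\alpha'\sqsubseteq\alpha''$, and
Observation~\ref{obs:replay} gives $\alpha'\to\alpha''$.

\medskip\noindent\textbf{Terminal assemblies correspond.}
By $(**)$, the image of a terminal assembly is terminal.  Conversely, let
$\alpha$ be terminal, and grow a member of $\Pi_\alpha$ into a terminal
assembly.  By 2(b) its image is still $\alpha$.  This proves 1(b).
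\end{proof}

If $\calT$ is directed, only one type can attach at $p$, so the value in $(**)$
is always $t$.  Then 2(a)(i) holds for every producible $\alpha'$ with image
$\alpha$, as claimed in Section~\ref{sec:main}.

\section{Combs}\label{sec:combs}

\begin{proof}[Proof of Lemma~\ref{lem:comb}]
The comb is a row of \emph{stages}, one for each pair $(a,b)\in\dom h$
(Figure~\ref{fig:comb}).  The control wires run along its top and bottom.  In
the middle of a stage is a join that writes $h(a,b)$.  Its incoming wires are
two \emph{teeth}.  One forks from the upper control wire and carries only $a$.
The other forks from the lower control wire and carries only $b$.

In each stage, each lane forks into two branches and then merges again.  One
branch passes above the join and crosses only the upper tooth.  The other
passes below and crosses only the lower tooth.  The outgoing wire of the join
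merges into the forward lane to the right of the teeth, and counts as part of
that lane.  The two lanes cross each other wherever the drawing requires.

\begin{figure}[ht]
\small
\begin{verbatim}
                    ----------o--------------    upper control wire
                              | only a
                         +----X------+
                         |    v      |
                    -->--o   join -->o
                         |    ^      |
                         +----X------o-->--      forward lane
                              | only b
                    ----------o--------------    lower control wire
\end{verbatim}
\caption{One stage.  The back lane, not shown, makes a similar loop around the
join.}\label{fig:comb}
\end{figure}

Part (a) is immediate.  In (b) the back lane is empty, so it obstructs nothing.
A message entering a stage on the forward lane gets past the teeth unless both
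branches are blocked.  In that case both teeth have passed their crossings, so
the join has fired.  Likewise, if both teeth of a stage carry messages, then
the join has fired unless a tooth is blocked.  In that case a branch has passed
its crossing.  In all these cases a message leaves the stage, and hence every
later stage.

In (c), each stage has an empty tooth.  So no join fires, and the forward lane
is empty.  In every stage, the branch of the back lane that crosses an empty
tooth is unobstructed.
\end{proof}

\section{The universal tile set}\label{sec:tiles}

\subsection{Hubs, streets and squares}

Let $\ell$ be an integer to be fixed in Section~\ref{sec:lookup}, and put
$L=\ell+2$.  The rows and columns whose coordinates are multiples of $L$ cut
the plane into \emph{squares} of side $\ell+1$.  The $\ell+1$ cells between two
adjacent squares form a \emph{street}.  The cells $(iL,jL)$ with
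$i\equiv j\pmod 2$ are \emph{hubs}, called even or odd according to $i$.

Each square lies diagonally between two hubs.  We regard it as a directed edge
from its \emph{tail} hub to its \emph{head} hub.  At an even hub, the southwest
and northeast squares are incoming and the other two are outgoing.  An odd hub
then looks the same after a quarter turn.  (This directed grid is known as the
L-lattice.)  The two sides of a square that meet at its tail are its
\emph{entry sides}, and the other two are its \emph{exit sides}.  The exit
sides face the two outgoing squares of the head, which we call \emph{left} and
\emph{right} as seen in the direction of travel.  Cells along any side or
street are numbered $0,\dots,\ell$ from the hub end.

We now lay the circuit on this grid, measuring in units of $L$.  Draw it with
horizontal and vertical segments, so that wires enter nodes vertically and
leave them horizontally, and the lanes of neighboring copies line up.  The
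alternation of wires at a node makes this possible.  Enlarge the drawing so
that it occupies $[0,k]^2$, with $k$ and all coordinates of nodes, bends and
lane ends divisible by~$4$.  Cut each wire into steps of length~$2$.  Replace a
step from $u$ by a path of two squares.  The path goes through the hub
$u+(-1,1)$ if the step goes north or west, and through $u+(1,-1)$ otherwise.

No two steps use the same odd hub.  If they did, they would be perpendicular
and share an endpoint, which one enters and the other leaves.  But only one
square joins that endpoint to the odd hub, and it has only one direction.  So
nodes become hubs, and wires become disjoint paths of squares.  We treat a hub
in the interior of a wire as having threshold~$1$ and forwarding its message.
Set $m=kL$, and repeat the layout in every $m$-block.

\subsection{Tile types}

A \emph{trigger} is a pair $(\theta,D)$ with $\theta\in\{1,2\}$ and
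$D\subseteq\{\lft,\rgt\}$.  Let $K$ consist of $0$, $1$ and the eight triggers.
A \emph{symbol} is a tuple
\[
 z=(\kappa,c,\mu,e)\in\{-2,-1,0,1,2\}\times K^2\times\{0,1\}\times K^2 .
\]
Its components are a \emph{kind}, a permanent table entry, a \emph{mark}, and a
moving table entry $e=(e_1,e_2)$.  Let $z_*=(-2,(0,0),0,(0,0))$.  Write $[P]$
for $1$ if $P$ holds and $0$ otherwise.  For $s\in\{1,2\}$ define
\[
 z^s=\begin{cases}
 (-\kappa,\;c,\;[\kappa=1\text{ and }e_s=1],\;c)&\text{if }\kappa\ne2,\\
 e_s&\text{if $\kappa=2$ and $e_s$ is a trigger,}\\
 \text{the null glue}&\text{otherwise.}
 \end{cases}
\]
Let $r(z)=e$ if $\mu=1$, and $r(z)=\bot$ if $\mu=0$.

The following glues have strength~$1$: the symbols, a \emph{token} $\bullet$,
the \emph{requests} $\mathsf{req}(2,D)$, and the \emph{row glues}
$\langle w,r,b\rangle$, where $w$ is a symbol, $r\in K^2\cup\{\bot\}$ and
$b\in\{0,1\}$.  The following have strength~$2$: the hatted symbols $\hat z$,
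the triggers, the requests $\mathsf{req}(1,D)$, and $\lft$, $\rgt$, $\go$.

The label of each of these glues also includes a compass direction.  It points
into the tile on an \emph{input} side and out of the tile on an \emph{output}
side.  A hatted symbol carries a second, perpendicular direction, its
\emph{hand}, which is east in Table~\ref{tab:U} unless stated otherwise.  When
we rotate or reflect a tile type, these directions move with it.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|p{4.3cm}|p{8.6cm}}
tile & inputs & outputs\\\hline
diagonal & S: $\hat z$ &
 N: $z^1$;\quad E: $\langle z^2,r(z),1\rangle$, or just $z^2$ if $\kappa=2$;
 \newline W: $\bullet$ if $\kappa\ne-2$\\
shift & S: $z$;\quad W: $\langle w,r,b\rangle$ &
 N: $(\kappa,c,\mu,e')$, hatted if $b=1$;
 \newline E: $\langle w,r',0\rangle$, or just $w$ if $\kappa=2$\\
copy & S: $z$;\quad E: $\bullet$ &
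 N: $z$;\quad W: $\bullet$ if $\kappa\ne2$\\\hline
approach & W: $(\theta,D)$ &
 N: $\mathsf{req}(\theta,D)$;\quad S: $\bullet$\\
hub & S: $\mathsf{req}(\theta,D)$;
 \newline N: $\mathsf{req}(2,D')$ if $\theta=2$ &
 W: $\lft$ if $\lft\in D$;\quad E: $\rgt$ if $\rgt\in D$\\
left & E: $\lft$ & N: $\hat z_*$ with hand west;\quad W: $\bullet$\\
right & W: $\rgt$ & S: $\go$\\
corner & N: $\go$ & E: $z_*^1$;\quad S: $\langle z_*^2,\bot,1\rangle$
\end{tabular}
\caption{The tiles that grow.  Here $z=(\kappa,c,\mu,e)$, all parameters range
over all their values, and unlisted sides are null.  In a shift tile,
$(e',r')=(r,e)$ if $r\ne\bot$, and $(e',r')=(e,\bot)$
otherwise.}\label{tab:U}
\end{table}

The set $U$ contains the first three lines of Table~\ref{tab:U} with all their
rotations and reflections, and the last five with all their rotations.  For use
in the seed it also contains every \emph{inert} type.  Each side of an inert
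type is null, an output, or one of two undirected strength-$2$ glues
$\#_0,\#_1$.  Thus $U$ is finite and independent of $\calT$.

\begin{observation}\label{obs:inputs}
Suppose the seed exposes only outputs and null glues to empty cells.  Then so
does every producible assembly.  A tile can attach at an empty cell exactly
when it comes from Table~\ref{tab:U} and all its inputs are matched.
\end{observation}
\begin{proof}
An exposed output can match only an input.  Inert types have no inputs, and the
inputs of every other type have total strength exactly~$2$.  Now use induction.
\end{proof}

\section{The lookup table}\label{sec:lookup}

A \emph{task} consists of a square on a wire (up to translation by blocks), one
of its entry sides, and a message.  Number the tasks $1,\dots,n-1$, and set
$\ell=2n^2$.  There is no circularity, since the layout in units of $L$ does
not depend on $\ell$.

For a task $q$, let exit~$1$ be the side opposite its entry side, and let
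exit~$2$ be the other exit side.  Suppose the head hub selects this square and
its message.  Let $\theta$ be the threshold of the hub, and let $D$ be the set
of outgoing squares on which it then writes.  We call $(\theta,D)$ the trigger
of $q$.  If the square facing exit $s$ belongs to $D$, let $q_s$ be the task
formed by that square, its side facing exit $s$, and the message written.
Otherwise let $q_s=0$.

The genome is the palindrome $c_0,\dots,c_\ell$ over $K^2$ defined as follows.
For $1\le q<n$, the entry $c_q=c_{\ell-q}$ has the trigger of $q$ in the
component whose exit faces the right square, and $0$ in the other.  For
$1\le j,q<n$,
\[
 c_{jn+q}=c_{\ell-jn-q}=\bigl([q_1\ge j],\,[q_2\ge j]\bigr).
\]
All other entries are $(0,0)$.  The indices $jn+q$ with $0\le j<n$ are distinct
and less than $\ell/2$, so this is well defined.

Put $\kappa_0=-2$ and $\kappa_\ell=2$.  For $1\le j<n$ put $\kappa_{jn}=-1$ and
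$\kappa_{\ell-jn}=1$.  All other $\kappa_x$ are~$0$, so
$\kappa_{\ell-x}=-\kappa_x$.  For $0\le q<n$, the \emph{word} $W(q)$ consists
of the symbols
\[
 W(q)_x=\bigl(\kappa_x,\;c_x,\;[x\in\{n,2n,\dots,qn\}],\;c_x\bigr),
 \qquad 0\le x\le\ell .
\]
Thus a word is the genome with $q$ marks on it, and it always begins with
$z_*$.

Given a task $q$, rotate or reflect its square so that its cells are
$\{0,\dots,\ell\}^2$, its tail is to the southwest, and the entry side of $q$
is the south side.  The square is \emph{started on $q$} if two things are
supplied.  First, $(0,0)$ receives a tile with the outputs of the diagonal tile
for $z_*$.  Second, the symbol $W(q)_x$ is presented from below to $(x,0)$, for
each $x\ge1$.  By Observation~\ref{obs:inputs} every tile waits for its inputs,
so the order in which these are supplied does not matter.

\begin{lemma}\label{lem:square}
A square started on $q$ fills completely, and exactly $q$ of its diagonal tiles
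read marked symbols.  Cell $i\ge1$ of exit $s$ presents $W(q_s)_i$.  Cell $0$
of the exit facing the right square presents the trigger of $q$, which appears
only after the whole diagonal is in place.  The square has no other outward
outputs.
\end{lemma}
\begin{proof}
Row $y$ begins at $(y,y)$.  Shift tiles extend it east, up to the symbol of
kind~$2$ in column $\ell$.  The first shift tile has $b=1$, so it puts the hat
on the symbol that starts row $y+1$.  Copy tiles extend the row west, up to
column~$0$, which carries the symbol $z_*^1$ of kind~$2$.  So the square fills.
Below the diagonal, a column keeps its kind, permanent entry and mark.  If the
diagonal tile at $(x,x)$ reads $z$, then $z^1$ travels up column $x$ and $z^2$
travels along row $x$.  Each leaves at cell $i=\ell-x$ of its exit.

An unmarked row leaves the moving entries alone.  A marked row $y$ gives each
column $x>y$ the moving entry of column $x-1$.  There are $q$ marked rows, all
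below row $n^2$.  So for $x\ge n^2$ the diagonal tile at $(x,x)$ reads the
moving entry $c_{x-q}$.

For $x=\ell$ this entry is $c_q$, which yields the trigger.  For $x<\ell$, the
symbol $z^s$ has kind $-\kappa_x=\kappa_i$, and both its entries are $c_x=c_i$.
It can be marked only if $x=\ell-jn$ with $1\le j<n$.  In that case the entry
read is $c_{\ell-jn-q}$, so $z^s$ is marked exactly when $q_s\ge j$.  Hence
$z^s=W(q_s)_i$.
\end{proof}

\section{Junctions, seed and representation}\label{sec:junctions}

This section proves Lemma~\ref{lem:tiles}.

\subsection{Junctions}\label{sec:junction}

Consider a square started on $q$, with trigger $(\theta,D)$.  Rotate the plane
so that its head is the origin and the square lies to the southwest.  The tiles
around the hub then have the orientations of Table~\ref{tab:U} and the
following positions.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
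\begin{tabular}{r|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{$x=-1$}&\multicolumn{1}{c}{$x=0$}
 &\multicolumn{1}{c}{$x=1$}\\\cline{2-4}
$y=1$ & first diagonal tile & (other approach) & (other incoming square)
 \\\cline{2-4}
$y=0$ & left & hub & right\\\cline{2-4}
$y=-1$ & last diagonal tile & approach & corner\\\cline{2-4}
\end{tabular}
\end{center}

The trigger places the approach tile.  Its token starts a line of copy tiles
down the south street.  These carry cells $1,\dots,\ell$ of the east exit over
to the right square, and stop at the symbol of kind~$2$.  The approach tile
also presents a request to the hub.  The other incoming square, if started,
does the same from the north.

A hub tile can therefore attach exactly when at least $\theta$ requests are
present, and it can take either present request as the one listed first in
Table~\ref{tab:U}.  We say that it \emph{selects} the corresponding square.
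Suppose it selects ours.
\begin{itemize}
\item If $\lft\in D$, the left tile attaches.  Its token starts copy tiles
along the west street, which carry the north exit over to the left square.  Its
hatted symbol places that square's first diagonal tile.
\item If $\rgt\in D$, the right tile and the corner tile attach.  The corner
tile has the outputs of the first diagonal tile of the right square, entered
from the west.
\end{itemize}
By Lemma~\ref{lem:square}, exactly the squares in $D$ are started, each on its
task $q_s$.

Nothing else can attach.  Apart from the choice at a hub, a type in
Table~\ref{tab:U} is determined by its inputs and their directions.  Every
output described above points at a hub or is an input of the tile intended for
the next cell, except for some unhatted symbols.  These point into a street
that is not being copied, into a square that is not started, or into column~$0$
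of a square started from its other entry side.  An unhatted symbol can bind a
tile only together with a token or row glue on a perpendicular side.  In the
first two cases there is no token or row glue.  In the third, the only one is a
token on the opposite side.

\subsection{The seed}

The \emph{core} of a block is its part $[0,(k-1)L]^2$.  A wire between adjacent
blocks has exactly one square between their cores, which we call its
\emph{bridge}.  To form $\sigma_\calT$, use inert tiles to fill the cores of
the blocks at positions in $\dom\sigma$, and the bridges of all wires leaving
these blocks.  This region is connected because $\sigma$ is.

Bond all adjacent seed tiles by $\#_0$ or $\#_1$, so that the seed is
$2$-stable.  If $\sigma(p)$ is the $j$th type of $T$, use exactly $j$ bonds
$\#_1$ within the core at $p$.  There is room, since the circuit has more than
$|T|$ nodes.

For each bridge leading out of the seed, take a task for that square whose
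message is the corresponding glue of $\sigma$.  Give its exit sides the outputs
listed in Lemma~\ref{lem:square}.  All other exposed sides are null, so
Observation~\ref{obs:inputs} applies.  A wire leading into a seed block stops
at the head of its bridge, since that hub is occupied.  The seed obstructs
nothing else.

\subsection{Recording a run}

A hub tile at a node of $\calN$ \emph{records} the firing in which that node
selects the corresponding wire.  Assign every other non-seed tile to a wire.  A
wire owns everything from the left or right tile at its tail (or from its
bridge in the seed) up to the approach tile at its head and the street started
by that tile.  This includes its squares and its forwarding hubs.

Lemma~\ref{lem:square} and Section~\ref{sec:junction} give the following, by
induction on attachments.  A wire has tiles only if it holds a message, and its
squares are started on tasks with that message.  Its tiles are determined by
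the firing at its tail, or by the seed.  They take their inputs only from each
other, from the seed, from the hub tile of that firing, and from the wire
selected in that firing.  Once these last are complete, the wire can be
completed, and it then presents a request to its head (unless it is a dead
end).

Part (a) of Lemma~\ref{lem:tiles} follows, since a hub tile needs $\theta$
requests.  For (b), consider the incoming wires of the node that hold messages.
Each goes back to the seed through a finite chain of selected wires.  Complete
these wires in order, which records no firing, and then attach the desired hub
tile.  For (d), delete the hub tiles of nodes in $P$ and the tiles of all wires
leaving those nodes.  No message has left a circuit in $P$, so no remaining
tile takes an input from a deleted one.  The remaining tiles can therefore
attach in their original order.

\subsection{The representation function}

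An arbitrary $m$-block \emph{shows} a run of the circuit if the following hold
for each firing in the run.  The node's hub contains the tile that records this
firing.  The diagonal of the last square of the selected wire is full.  The
number of diagonal tiles there that read marked symbols is a task with the
selected message.

Let $R$ map a block to $t$ if it shows a run with value $t$.  Let $R$ also map
a block to the $j$th type of $T$ if its core is full of inert tiles and
contains exactly $j$ bonds $\#_1$.

We check that $R$ is well defined, even on blocks that never occur.  The two
clauses exclude each other, since the first needs a hub tile in the core.
Suppose a block shows two runs, and discard from each any arriving glue that it
never reads.  The runs agree on every glue that both receive, and on the
messages written by every node that both fire.  Performing one and then the
other, skipping repetitions, is therefore a run.  By
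Lemma~\ref{lem:circuit}(a), the two runs cannot have different values.  Both
clauses survive the addition of tiles, so $R$ is valid.

In a producible assembly, a block outside the seed shows the actual run of its
circuit, and every run it shows consists of firings that have occurred.  So
$R^*$ gives the picture of the recorded state.  The tiles of a wire lie within
$2L$ of its drawing in each coordinate, and the drawing stays at least $4L$
from every block that it does not meet.  This proves (c).

Finally, the circuit, its drawing, the genome, $\sigma_\calT$ and $R$ are
finite objects, each constructed effectively from $\calT$.  This completes the
proof of Lemma~\ref{lem:tiles}, and with it that of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{Sync}
F.~Becker, P.~Drake, B.~Durbin, N.~Ollinger, B.~Orlina, and M.~J. Patitz,
\emph{The rhythm of the tiles: Narrow and low temperature computation and
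simulation in synchronous tile self-assembly}, arXiv:2610.17112, 2026.

\bibitem{BHP}
F.~Becker, D.~Hader, and M.~J. Patitz, \emph{Strict self-assembly of discrete
self-similar fractals in the abstract Tile-Assembly Model}, arXiv:2406.19595,
2024.

\bibitem{BM}
F.~Becker and P.-\'E. Meunier, \emph{It's a tough nanoworld: In tile assembly,
cooperation is not (strictly) more powerful than competition},
arXiv:1502.05558, 2015.

\bibitem{IU}
D.~Doty, J.~H. Lutz, M.~J. Patitz, R.~T. Schweller, S.~M. Summers, and
D.~Woods, \emph{The tile assembly model is intrinsically universal}, FOCS 2012,
pp.~302--310; arXiv:1111.3097.

\bibitem{LC}
D.~Doty, J.~H. Lutz, M.~J. Patitz, S.~M. Summers, and D.~Woods,
\emph{Intrinsic universality in self-assembly}, STACS 2010, pp.~275--286.

\bibitem{TA}
T.~Gomez, E.~Grizzell, A.~Haun, R.~Knobel, T.~Peters, R.~Schweller, and
T.~Wylie, \emph{Intrinsic universality in seeded active tile self-assembly},
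arXiv:2407.11545, 2024.

\bibitem{3D}
D.~Hader, A.~Koch, M.~J. Patitz, and M.~Sharp, \emph{The impacts of
dimensionality, diffusion, and directedness on intrinsic universality in the
abstract Tile Assembly Model}, SODA 2020; arXiv:1910.03950.

\bibitem{Coop}
P.-\'E. Meunier, M.~J. Patitz, S.~M. Summers, G.~Theyssier, A.~Winslow, and
D.~Woods, \emph{Intrinsic universality in tile self-assembly requires
cooperation}, SODA 2014; arXiv:1304.1679.

\bibitem{RW}
P.~W.~K. Rothemund and E.~Winfree, \emph{The program-size complexity of
self-assembled squares}, STOC 2000, pp.~459--468.

\bibitem{Seeman}
N.~C. Seeman, \emph{Nucleic acid junctions and lattices}, Journal of
Theoretical Biology \textbf{99} (1982), 237--247.

\bibitem{Winfree}
E.~Winfree, \emph{Algorithmic self-assembly of DNA}, Ph.D. thesis, California
Institute of Technology, 1998.

\end{thebibliography}
\end{document}
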